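\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\hf}{{\mathfrak h}}
\newcommand{\mf}{{\mathfrak m}}
\newcommand{\tf}{{\mathfrak t}}
\newcommand{\Oc}{{\cal O}}
\newcommand{\Wc}{{\cal W}}
\newcommand{\Xc}{{\cal X}}
\newcommand{\Yc}{{\cal Y}}
\newcommand{\Kc}{{\cal K}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\LARGE\bf Local and nonlocal Skyrme--Faddeev terms\\[2mm] from 5d super-Yang--Mills}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We compute the classical low-energy action of 5d Yang--Mills--Higgs theory on a slab or a half-space, for a compact gauge group $G$ broken to $H$ by an adjoint scalar. All bulk fields are eliminated, and the errors are controlled by matching upper and lower bounds. On a slab we obtain the complete four-derivative action on any adjoint orbit $G/H$. For a thick slab it is dominated by the Skyrme--Faddeev term, accompanied by a second quartic term if the Higgs field is free at the boundary. When $H$ is a maximal torus we obtain a formula which is uniform in the thickness and includes the half-line. There the first correction to the K\"ahler sigma model is nonlocal and of third order in derivatives. This completes and corrects the reduction proposed by Lechtenfeld and Popov.
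\end{abstract}

\section{Introduction and summary}

\noindent
Sigma models with a quartic stabilizing term go back to Skyrme~\cite{Sk}, and Faddeev's version with target $S^2$ supports knotted solitons~\cite{Fa,FN}. In both models the quartic term is put in by hand, and one would like to compute it from a gauge theory. For the Skyrme model this can be done by reducing 5d Yang--Mills theory along the fifth direction~\cite{SS,ILP}. Faddeev-type models have been obtained from 4d gauge theories with charged scalars~\cite{GSY,LP2}. A relaxed Faddeev energy also arises as a limit of a 3d SU(2) theory with a gauge-breaking mass term~\cite{Ri}.

A five-dimensional route to the Faddeev model was proposed by Lechtenfeld and Popov~\cite{LP}. They placed super-Yang--Mills theory on $\R^{3,1}\times\R_+$, kept one adjoint scalar and applied the adiabatic method~\cite{Ma} with a small parameter~$\ve$. They arrived at a sigma model on an adjoint orbit $G/H$ with a Skyrme--Faddeev term of relative order $\ve^2$. Their derivation inserts an arbitrary profile function and drops the rest of the gauge field. It therefore leaves the quartic couplings undetermined, and it does not estimate the effect of the omitted fields.

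Here we determine the couplings and omit nothing. We let the fifth direction have length $1\le R\le\infty$, fix the sigma-model field $n$ on the boundary, and minimize the action over all bulk fields. Two boundary conditions are treated together: the Higgs field at the boundary is either free ($\nu=1$, as in~\cite{LP}) or confined to the orbit ($\nu=0$). Let $\Wc$ be the resulting effective action. For every $G/H$ we prove that
\begin{equation}\label{1.1}
\Wc=E_2+\ve^2E_4+O(\ve^4R^3)\ ,\qquad E_4=R\int\bigl(\tfrac12|f_{ab}|^2-\nu|J|^2\bigr)+O(1)\ ,
\end{equation}
provided that $\ve R$ is small. The two- and four-derivative functionals $E_2$ and $E_4$ are given exactly in (\ref{3.3}) and (\ref{4.1}). The field $f_{ab}$ is the pulled-back canonical curvature of $G/H$, and $J$ is a source for the unbroken Higgs components, quadratic in $\pa n$. For $\nu=0$ and $1\ll R\ll1/\ve$ this is the Skyrme--Faddeev model. When $H$ is a maximal torus we prove, uniformly in $1\le R\le\infty$, that
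\begin{equation}\label{1.2}
\Wc=E_2+\ve\int\Bigl(\tfrac12\langle f_{ab},\Kc f_{ab}\rangle-\nu\langle J,\Kc J\rangle\Bigr)+O(\ve^2)\ ,\qquad
\Kc=\frac{\tanh(\ve R|\nabla|)}{|\nabla|}\ .
\end{equation}
On the half-line $\Kc=|\nabla|^{-1}$. Thus the fields dropped in~\cite{LP} are not a small correction: they replace the quartic term by a larger, nonlocal one. We also find that the target metric on the half-line is the K\"ahler metric of the orbit, which in general differs from the one stated in~\cite{LP}, and that the half-line theory has no static Hopfions.

Eliminating bulk fields at fixed boundary data is standard in holographic model building, where kernels like $\Kc$ are familiar~\cite{PW}. Derivative expansions of this kind are also known for vortices~\cite{Eto}. The K\"ahler structure of the vacuum moduli space is described in~\cite{Bi}. Our lower bound for (\ref{1.2}) combines Bogomolny's completion of squares~\cite{Bo} with an abelian projection in the spirit of 't~Hooft~\cite{tH}. What is new is the explicit action for this theory, the crossover (\ref{1.2}), and the proof that no bulk configuration, including those with monopoles or instantons, can do better.

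Our results are classical and bosonic, and the error bounds concern static or Euclidean fields. For non-abelian $H$ on the half-line we obtain the leading term and the order of the first correction, but not its value.

\section{Yang--Mills--Higgs theory with a boundary}

\noindent{\bf Action functional.}
Let $G$ be a compact connected Lie group whose Lie algebra $\gf$ carries an invariant inner product $\langle\,,\rangle$. We work on $\Omega=\R^d\times[0,R]$ with coordinates $(x^a,z)$, where $R=\infty$ stands for the half-line. The case $d=4$ describes the Euclidean action, and $d=3$ describes the energy of static fields with $A_0=0$. For a smooth connection $A$ and adjoint scalar $\phi$ we put
\begin{equation}\label{2.1}
E=\ve^{-2}\|D_z\phi\|^2+\|F_{za}\|^2+\|D_a\phi\|^2+\tfrac{\ve^2}{2}\|F_{ab}\|^2\ .
\end{equation}
Here $(\,,)$ and $\|\cdot\|$ denote the $L^2$ product and norm on $\Omega$, and indices inside norms are summed. A bare $\int$ runs over $\R^d$, and a prime means $\pa_z$.

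Up to the factor $1/(2e^2\ve)$, with $e$ the gauge coupling, (\ref{2.1}) is the action (2.5) of~\cite{LP} in units where their length scale $L$ equals one. The other four scalars of the maximally supersymmetric theory add only non-negative terms. They do not change the infima below, as long as their boundary conditions allow them to vanish.

\head{Boundary conditions.}
Fix a non-central $\tau\in\gf$, with stabilizer $H$ and adjoint orbit $\Oc\cong G/H$. We impose the Dirichlet condition $A_a(x,0)=0$ (cf.~\cite{GW,LP}), so gauge transformations equal the identity at $z=0$. No condition is put on $A$ at $z=R$. For the Higgs field we consider two options.
\begin{itemize}
\item[] $\nu=1$: The value $\phi(x,0)$ is free, so that its natural boundary condition is $D_z\phi=0$. We require $\dist(\phi,\Oc)\to0$ as $|x|+z\to\infty$, and $\phi(x,R)\in\Oc$ if $R$ is finite. For $R=\infty$ this is the setting of~\cite{LP}, with the asymptotics in gauge-invariant form.
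\item[] $\nu=0$: We require $\phi(x,0)\in\Oc$ and nothing else.
\end{itemize}

\head{Effective action.}
Let $n:\R^d\to\Oc$ be smooth and equal to $\tau$ outside a ball $B$. We define
\begin{equation}\label{2.2}
\Wc[n]=\inf\bigl\{E(A,\phi):\ n(x)\text{ is a point of $\Oc$ nearest to }\phi(x,0)\text{ for all }x\bigr\}\ .
\end{equation}
For $\nu=0$ the constraint just says that $\phi(x,0)=n(x)$. The infimum is taken without any ansatz, smallness assumption or restriction on the topological sector. Throughout, $\ve$ is sufficiently small. The constants $C$, and those implicit in $O(\cdot)$, depend on $G$, $\tau$ and $n$, but never on $\ve$, on $R$ or on the bulk fields.

\section{Boundary layer and sigma model}

\noindent{\bf Geometry of $G/H$.}
At each $x$ we split $\gf=\hf_n\oplus\mf_n$ into the kernel and the image of $\ad_n$. These are the normal and the tangent space of $\Oc$ at $n$, and subscripts $\hf,\mf$ denote the projections. We set $M=(-\ad_n^2)^{1/2}$. Its eigenvalues do not depend on $x$, and the positive ones are the vector boson masses. On $\mf_n$ the operator $I=M^{-1}\ad_n$ is a complex structure.

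Define $\theta_a\in\mf_n$ by $\pa_an=[\theta_a,n]$. Locally $n=\Ad_g\tau$ and $g^{-1}\diff g=\omega+\vartheta$, where $\omega\in\hf_\tau$ is the canonical connection and $\vartheta=\Ad_g^{-1}\theta\in\mf_\tau$. We call the gauge reached by $g$ the rotated frame.

\head{Layer solution.}
Consider the configuration $\phi=n$, $A_z=0$ and
\begin{equation}\label{3.1}
\bar A_a=(U-1)\,\theta_a\ ,\qquad U=\frac{\cosh M(R-z)}{\cosh MR}\ ,
\end{equation}
with $U=e^{-Mz}$ for $R=\infty$. Note that $U=1$ on $\hf_n$. Writing $P_a=\bar D_an=[U\theta_a,n]$, we have
\begin{equation}\label{3.2}
\bar A_a''=M^2U\theta_a=[n,P_a]\ ,\qquad \bar A_a(0)=0\ ,\qquad \bar A_a'(R)=0\ .
\end{equation}
An integration by parts in $z$ gives
\begin{equation}\label{3.3}
E_2:=\|\bar A_a'\|^2+\|P_a\|^2=\int\langle\theta_a,M\tanh(MR)\,\theta_a\rangle\ .
\end{equation}
For $R=\infty$ the metric $\langle\theta,M\theta\rangle=\langle n,[\theta,I\theta]\rangle$ is the K\"ahler metric belonging to the Kirillov--Kostant--Souriau form, in agreement with~\cite{Bi}. It is proportional to the normal metric $\langle\theta,\theta\rangle$ given in (5.7) of~\cite{LP} only if all vector masses coincide. This fails, for example, on SU(3)/U(1)$^2$.

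\head{Curvature and scalar source.}
In the rotated frame $\bar A=\omega+U\vartheta$ and $\phi=\tau$. Since $U$ commutes with $H$, the Maurer--Cartan equation yields
\begin{equation}\label{3.4}
\bar F_{ab}=[U\theta_a,U\theta_b]-U[\theta_a,\theta_b]\ ,
\end{equation}
\begin{equation}\label{3.5}
S:=\bar D_aP_a=\bigl[U\,\Ad_g(\pa_a\vartheta_a+[\omega_a,\vartheta_a]),n\bigr]+\bigl[U\theta_a,[U\theta_a,n]\bigr]\ .
\end{equation}
We define two $\hf_n$-valued fields on $\R^d$,
\begin{equation}\label{3.6}
f_{ab}=-[\theta_a,\theta_b]_\hf\ ,\qquad J=\int_0^RS_\hf\,\diff z\ .
\end{equation}
In the rotated frame $f$ is the curvature of $\omega$. Only the second term of (\ref{3.5}) contributes to $J$. Moreover, the bracket of two different eigenspaces of $M$ in $\mf_n$ has no $\hf$-part, because $\hf_n$ preserves each eigenspace. Hence
\begin{equation}\label{3.7}
J=-\tfrac12[\theta_a,I\theta_a]_\hf\qquad\text{for } R=\infty\ ,
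\end{equation}
and the same holds at finite $R$ up to terms which are exponentially small in $R$.

Let $\mu$ be the smallest positive eigenvalue of $M$, and introduce the weight $w=1_B(x)\,e^{-\mu z/2}$. Then
\begin{equation}\label{3.8}
|\bar A'|+|P|+|S|+|\bar F_{ab}-f_{ab}|\le Cw^2\ .
\end{equation}
If $X$ vanishes at $z=0$, integrating $(e^{-\mu z}|X|^2)'$ gives the weighted Hardy inequality
\begin{equation}\label{3.9}
\|wX\|\le\tfrac2\mu\,\|wX'\|\ .
\end{equation}

\head{An exact identity.}
Take any configuration of finite action admitted in (\ref{2.2}), and pass to the gauge $A_z=0$. We write
\begin{equation}\label{3.10}
A_a=\bar A_a+\alpha_a\ ,\qquad \phi=n+\psi\ ,\qquad Q_a=D_a\phi-P_a=\bar D_a\psi+[\alpha_a,n+\psi]\ .
\end{equation}
Then $\alpha(x,0)=0$. The boundary value $s=\psi(x,0)$ lies in $\hf_n$, obeys $|s|=\dist(\phi(x,0),\Oc)$ and vanishes for $\nu=0$.

Now expand (\ref{2.1}). By (\ref{3.2}) we have $\langle\bar A_a',\alpha_a'\rangle+\langle P_a,[\alpha_a,n]\rangle=\langle\bar A_a',\alpha_a\rangle'$, which integrates to zero. For $R=\infty$ this uses (\ref{3.8}) and the fact that $\alpha$ grows at most like $\sqrt z$ in $L^2(B)$. Since also $(P_a,\bar D_a\psi)=-(S,\psi)$, we find
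\begin{equation}\label{3.11}
E-E_2=\Xc-2(S,\psi)+2(P_a,[\alpha_a,\psi])\ ,
\end{equation}
\begin{equation}\label{3.12}
\Xc=\ve^{-2}\|\psi'\|^2+\|\alpha'\|^2+\|Q\|^2+\tfrac{\ve^2}2\|F_{ab}\|^2\ .
\end{equation}
From (\ref{3.8}) and (\ref{3.9}) we obtain
\begin{equation}\label{3.13}
|(P_a,[\alpha_a,\psi])|\le C\|w\alpha'\|\,\|w\psi\|\ ,\qquad
\Bigl|(S,\psi)-\int\langle J,s\rangle\Bigr|\le C\|w\psi'\|\ .
\end{equation}

\section{Skyrme--Faddeev model from a slab}

\noindent{\bf Four-derivative action.}
For finite $R$ we define
\begin{equation}\label{4.1}
E_4=\tfrac12\|\bar F_{ab}\|^2-\|Y\|^2\ ,\qquad Y(z)=\int_z^RS\,\diff z-\nu J\ .
\end{equation}
This is a local functional of $n$ with four derivatives, given explicitly by (\ref{3.4}) and (\ref{3.5}). We prove the following.

\smallskip\noindent
{\it For every $G$ and $\tau$ and for both values of $\nu$, there is a constant $c_0>0$ such that}
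\begin{equation}\label{4.2}
\bigl|\Wc-E_2-\ve^2E_4\bigr|\le C\ve^4R^3\qquad\text{\it whenever}\quad 1\le R\le c_0/\ve\ .
\end{equation}

Both bounds use the relation
\begin{equation}\label{4.3}
(S,\psi)=(Y,\psi')+\nu\int\langle J,\psi(x,R)\rangle\ .
\end{equation}
It follows by integrating by parts in $z$ and, for $\nu=1$, substituting $s=\psi(R)-\int_0^R\psi'\diff z$.

\head{Lower bound.}
For $\nu=1$ we have $|s|\le|\phi(x,0)-\phi(x,R)|$, because $\phi(x,R)\in\Oc$. Hence, for both values of $\nu$,
\begin{equation}\label{4.4}
|\psi(x,z)|^2\le4R\int_0^R|\psi'|^2\,\diff z\ .
\end{equation}
The normal component of a chord of the compact manifold $\Oc$ is bounded by a constant times the square of its length. Thus $|\psi(x,R)_\hf|\le C|\psi(x,R)|^2$ when $\nu=1$, and the last term in (\ref{4.3}) is bounded by $CR\|\psi'\|^2$. Likewise, (\ref{3.13}) and (\ref{4.4}) give
\[
2|(P_a,[\alpha_a,\psi])|\le\tfrac14\|\alpha'\|^2+CR\|\psi'\|^2\ .
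\]
For the curvature we use $F_{ab}-\bar F_{ab}=\bar D_a\alpha_b-\bar D_b\alpha_a+[\alpha_a,\alpha_b]$ and drop the square of this difference. Since $\bar F_{ab}$ and $\bar D_a\bar F_{ab}$ are bounded and supported over $B$, and $\|\alpha\|\le R\|\alpha'\|$, we get
\begin{align*}
\tfrac12\|F_{ab}\|^2&\ge\tfrac12\|\bar F_{ab}\|^2-2(\bar D_a\bar F_{ab},\alpha_b)+(\bar F_{ab},[\alpha_a,\alpha_b])\\
&\ge\tfrac12\|\bar F_{ab}\|^2-CR^{3/2}\|\alpha'\|-CR^2\|\alpha'\|^2\ .
\end{align*}
Inserting these estimates into (\ref{3.11}) and taking $c_0$ small, we arrive at
\begin{align*}
E-E_2\ \ge\ &\tfrac{\ve^2}2\|\bar F_{ab}\|^2+(\ve^{-2}-CR)\|\psi'\|^2-2(Y,\psi')\\
&+\tfrac12\|\alpha'\|^2-C\ve^2R^{3/2}\|\alpha'\|\ .
\end{align*}
Minimizing over $\psi'$ and $\|\alpha'\|$ and using $\|Y\|^2\le CR$ gives $E\ge E_2+\ve^2E_4-C\ve^4R^3$.

\head{Upper bound.}
Let $\pi$ be the nearest-point projection onto $\Oc$. We take $\alpha=0$ and $\psi=\ve^2\psi_1+\frac zR\psi_2$ with
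\[
\psi_1=\int_0^zY\diff z-\nu\int_0^RY_\hf\,\diff z\ ,\qquad
\psi_2=\nu\bigl\{\pi\bigl(n+\ve^2\psi_1(R)\bigr)-n-\ve^2\psi_1(R)\bigr\}\ .
\]
For $\nu=0$ we have $\psi(0)=0$. For $\nu=1$ the vector $\psi(0)$ is normal to $\Oc$ and of size $O(\ve^2R)$, while $\phi(R)\in\Oc$. The configuration is therefore admissible.

For $\nu=1$ the vector $\psi_1(R)=\int_0^RY_\mf\,\diff z$ is tangent to $\Oc$ and of size $O(1)$, by (\ref{3.8}). Hence $\psi_2$ and its $x$-derivatives are $O(\ve^4)$, and so is the last term in (\ref{4.3}). Furthermore,
\[
\|Q\|^2=\|\bar D_a\psi\|^2=O(\ve^4R^3)\ ,\qquad
\ve^{-2}\|\psi'\|^2-2(Y,\psi')=-\ve^2\|Y\|^2+O(\ve^6)\ .
\]
Now (\ref{3.11}) gives $E\le E_2+\ve^2E_4+C\ve^4R^3$, which completes the proof of (\ref{4.2}).

\head{Skyrme--Faddeev limit.}
By (\ref{3.8}) we have $\bar F_{ab}=f_{ab}+O(w^2)$ and $Y=-\nu J+O(w^2)$. Therefore
\begin{equation}\label{4.5}
\Wc=E_2+\ve^2R\,\Bigl\{\int\bigl(\tfrac12|f_{ab}|^2-\nu|J|^2\bigr)+O\bigl(R^{-1}+\ve^2R^2\bigr)\Bigr\}\ .
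\end{equation}
For $\nu=0$ and $1\ll R\ll1/\ve$ this is the Skyrme--Faddeev model on $G/H$, with all other terms parametrically smaller. The structure $|f_{ab}|^2$ is the one multiplying $a_3$ in (5.17) of~\cite{LP}. The structures multiplying $a_1$ and $a_2$ there depend on the choice of the lift $g$, and they do not occur.

\head{The case $G/H=S^2$.}
Identify $su(2)$ with $\R^3$ and the bracket with the cross product. Write $n=mN$ with $|N|=1$, and let $u=\cosh m(R-z)/\cosh mR$. Then
\[
\bar F_{ab}=(u^2-1)\,\pa_aN\times\pa_bN\ ,\qquad S=m\,u\,(\Delta N)^\perp-m\,u^2|\pa N|^2N\ ,
\]
where $\perp$ denotes the part orthogonal to $N$. It follows that $E_2=m\tanh(mR)\int|\pa N|^2$ and
\begin{equation}\label{4.6}
E_4=\int\Bigl(\frac{c_1}2\,|\pa_aN\times\pa_bN|^2-c_2\,|\pa N|^4-c_3\,|(\Delta N)^\perp|^2\Bigr)\ ,
\end{equation}
with the couplings
\[
c_1=\int_0^R(1-u^2)^2\diff z\ ,\qquad c_3=m^2\int_0^R\Bigl(\int_z^Ru\Bigr)^2\diff z\ ,
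\]
\[
c_2=m^2\int_0^R\Bigl(\int_z^Ru^2-\nu\int_0^Ru^2\Bigr)^2\diff z\ .
\]
Up to terms which are exponentially small in $mR$, they equal
\begin{equation}\label{4.7}
c_1=R-\frac3{4m}\ ,\qquad c_3=\frac1{2m}\ ,\qquad
c_2=\begin{cases}\ 1/(16m)&\text{for }\nu=0\ ,\\ \ c_1/4&\text{for }\nu=1\ .\end{cases}
\end{equation}

\section{Crossover to the half-line}

\noindent{\bf Leading term for any $G/H$.}
We now allow all $1\le R\le\infty$. The first task is to control the boundary value $s$ for $\nu=1$. The function $\rho=\dist(\phi,\Oc)$ is gauge invariant and 1-Lipschitz in $\phi$, so $|\pa_a\rho|\le|D_a\phi|$ almost everywhere.

If $R\le2/\ve$, we set $z_1=R$, where $\rho$ vanishes. Otherwise, averaging over $[1/\ve,2/\ve]$ and using (\ref{3.8}), we find a $z_1$ in this interval with $\int|D_a\phi(x,z_1)|^2\le C(\ve\Xc+\ve^2)$. Since $\rho\to0$ at spatial infinity and $d\ge3$, the Sobolev inequality bounds $\int_B\rho(x,z_1)^2$ by the same expression. In both cases $|s|\le\rho(x,z_1)+\int_0^{z_1}|\psi'|\diff z$, with $z_1\le2/\ve$ and $\|\psi'\|^2\le\ve^2\Xc$. Together with (\ref{3.9}) this gives
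\begin{equation}\label{5.1}
\|s\|_{L^2(B)}+\|w\psi\|\le C\bigl(\sqrt{\ve\Xc}+\ve\bigr)\ ,
\end{equation}
which also holds for $\nu=0$. From (\ref{3.11}) and (\ref{3.13}) we conclude that
\begin{equation}\label{5.2}
E-E_2\ \ge\ \Xc-C\bigl(1+\sqrt\Xc\bigr)\bigl(\sqrt{\ve\Xc}+\ve\bigr)\ \ge\ \tfrac12\Xc-C\ve\ .
\end{equation}

For an upper bound, suppose that $n=\Ad_g\tau$ with a global $g$ which is constant outside a compact set. This is automatic for $d=3$, since $\pi_2(H)=0$. In the rotated frame take $\phi=\tau$ and $A=\zeta(\ve z)\,\omega+U\vartheta$, where $\zeta$ is smooth, $\zeta(0)=1$ and $\zeta=0$ on $[1,\infty)$. Then $\psi=Q=0$ and $\|\alpha'\|^2=O(\ve)$. The curvature $F_{ab}$ is bounded, compactly supported in $x$ and exponentially decaying for $z\ge1/\ve$. Hence $\Xc=O(\ve)$, and for such maps
\begin{equation}\label{5.3}
|\Wc-E_2|\le C\ve\qquad\text{for every $G/H$ and all } 1\le R\le\infty\ .
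\end{equation}

\head{First correction for a maximal torus.}
For the rest of this section $H$ is a maximal torus with Lie algebra $\tf$, and no global lift is assumed. The map $\Ad_g:\tf\to\hf_n$ is independent of the local lift, and we use it to identify the two spaces. Then $f=\diff\omega$ is a closed $\tf$-valued two-form, and $J$ is a $\tf$-valued function. With $|\nabla|=(-\pa_a\pa_a)^{1/2}$ and $\Kc$ as in (\ref{1.2}), we put
\begin{equation}\label{5.4}
V_f=\tfrac12\int\langle f_{ab},\Kc f_{ab}\rangle\ ,\qquad V_J=\int\langle J,\Kc J\rangle\ .
\end{equation}
Both are bounded uniformly in $R$, because $0\le\Kc\le|\nabla|^{-1}$. Our second result is the following.

\smallskip\noindent
{\it If $H$ is a maximal torus of $G$, then for both values of $\nu$}
\begin{equation}\label{5.5}
\bigl|\Wc-E_2-\ve\,(V_f-\nu V_J)\bigr|\le C\ve^2\qquad\text{\it for all}\quad 1\le R\le\infty\ .
\end{equation}

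For $\ve R\ll1$ one has $\Kc\approx\ve R$, in agreement with (\ref{4.5}).

\head{Free bulk fields.}
Introduce the Fourier multipliers
\[
K_+=\frac{\cosh\ve|\nabla|(R-z)}{\cosh\ve|\nabla|R}\ ,\qquad K_-=\frac{\sinh\ve|\nabla|(R-z)}{\cosh\ve|\nabla|R}\ ,
\]
both of which become $e^{-\ve|\nabla|z}$ for $R=\infty$. They satisfy $K_\pm'=-\ve|\nabla|K_\mp$ and $\int_0^R(K_+^2+K_-^2)\diff z=\Kc/\ve$. We define the $\tf$-valued fields
\begin{equation}\label{5.6}
\begin{aligned}
\beta_{ab}&=\tfrac\ve2|\nabla|^{-1}K_-f_{ab}\ ,&\qquad \gamma_b&=2\pa_a\beta_{ab}\ ,\\
\Xi_{ab}&=K_+f_{ab}=-\tfrac2{\ve^2}\beta_{ab}'\ ,&\qquad \sigma&=\nu\ve|\nabla|^{-1}K_-J\ .
\end{aligned}
\end{equation}
Since $\beta$ is closed in $x$, we have $\pa_a\gamma_b-\pa_b\gamma_a=\Xi_{ab}'$. For the same reason the Fourier transforms obey $|\hat\gamma_b|^2=2k^2|\hat\beta_{ab}|^2$. Plancherel's theorem then gives
\begin{equation}\label{5.7}
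\|\gamma\|^2+\tfrac{\ve^2}2\|\Xi_{ab}\|^2=\ve V_f\ ,\qquad
\|\pa_a\sigma\|^2+\ve^{-2}\|\sigma'\|^2=\nu\ve V_J\ .
\end{equation}
The multipliers $K_\pm$ lie between 0 and 1, and $|k|^{-1}$ is locally integrable. Hence we have the pointwise bounds
\begin{equation}\label{5.8}
|\Xi|\le C\ ,\qquad |\beta|+|\gamma|+|\sigma|+|\pa_a\sigma|\le C\ve\ ,\qquad|\sigma'|\le C\ve^2\ .
\end{equation}
For finite $R$ all these fields decay rapidly in $x$. For $R=\infty$, $\beta$ and $\sigma$ are Newtonian potentials of compactly supported boundary densities. At fixed $\ve$ they decay like $r^{1-d}$ and their gradients like $r^{-d}$, where $r=|(x,z)|$.

\head{Upper bound.}
Take $\alpha_a=\int_0^z\gamma_a\diff z$ and $\psi=\sigma$. This is admissible, because $\sigma$ is small and normal to $\Oc$, and it vanishes at $z=R$ and at infinity. In the rotated frame
\begin{align*}
F_{ab}&=\bar F_{ab}+\Xi_{ab}-f_{ab}+[U\vartheta_a,\alpha_b]+[\alpha_a,U\vartheta_b]=\Xi_{ab}+O(w)\ ,\\
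Q_a&=\pa_a\sigma+[U\vartheta_a,\sigma]=\pa_a\sigma+O(\ve w)\ .
\end{align*}
By (\ref{5.7}) and (\ref{5.8}), $\Xc=\ve V_f+\nu\ve V_J+O(\ve^2)$. Moreover $[\alpha,\psi]=0$, and (\ref{3.13}) gives $(S,\psi)=\nu\ve V_J+O(\ve^2)$. Thus (\ref{3.11}) yields $\Wc\le E_2+\ve(V_f-\nu V_J)+C\ve^2$.

\head{Lower bound: abelian projection.}
In view of the upper bound, we need only consider configurations with $E\le E_2+C\ve$. For these, (\ref{5.1}) and (\ref{5.2}) imply
\begin{equation}\label{5.9}
\Xc\le C\ve\ ,\qquad \|s\|_{L^2(B)}+\|w\psi\|\le C\ve\ .
\end{equation}
The Higgs field may still be far from $\Oc$ on small sets, and it may even vanish there. We therefore use projections which are cut off near the orbit.

In a tubular neighbourhood of $\Oc$, each $X\in\gf$ can be written uniquely as $X=\Ad_k(\tau+t)$ with $k\in G/H$ and small $t\in\tf$. Define
\[
\chi(X)=\eta(|t|)\,\Ad_k:\ \tf\to\gf\ ,\qquad \Lambda(X)=\lambda(|t|)\,\frac t{|t|}\ \in\tf\ .
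\]
Here $\eta$ and $\lambda$ are smooth and vanish before the edge of the neighbourhood is reached. They obey $0\le\eta\le1$ and $|\lambda'|\le1$, with $\eta=1$ and $\lambda(|t|)=|t|$ near $t=0$. We extend $\chi$ and $\Lambda$ by zero.

Both maps are smooth and compactly supported, $\chi$ is equivariant and $\Lambda$ is invariant. Let $\Gamma(X):\tf\to\gf$ be the adjoint of $\diff\Lambda_X$. Variations of $k$ are orthogonal to variations of $t$, so $\chi$ and $\Gamma$ both have operator norm at most one. The adjoints $\chi(n)^*$ and $\Gamma(n)^*$ annihilate $\mf_n$. From now on $\chi$ and $\Gamma$ are evaluated at $\phi$.

For $X\in\gf$ and $t\in\tf$ we have
\[
|X|^2\ge|X-\chi t|^2+2\langle\chi^*X,t\rangle-|t|^2\ ,
\]
and the same holds for $\Gamma$. We apply this to the four terms of $\Xc$ and use (\ref{5.7}). The result is
\begin{equation}\label{5.10}
\Xc\ge\Yc+2L_1+2L_2-\ve(V_f+\nu V_J)\ ,
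\end{equation}
where
\begin{align*}
\Yc&=\|\alpha'-\chi\gamma\|^2+\|Q_a-\Gamma\pa_a\sigma\|^2+\ve^{-2}\|\psi'-\Gamma\sigma'\|^2\ ,\\
L_1&=(\chi^*\alpha_b',\gamma_b)+\tfrac{\ve^2}2(\chi^*F_{ab},\Xi_{ab})\ ,\\
L_2&=(\Gamma^*Q_a,\pa_a\sigma)+\ve^{-2}(\Gamma^*\psi',\sigma')\ .
\end{align*}
Abbreviating $\delta=\sqrt\Yc+\ve$, we infer from (\ref{5.8}) that
\begin{equation}\label{5.11}
\|w\alpha'\|+\|wQ\|+\ve^{-1}\|w\psi'\|\le C\delta\ .
\end{equation}

\head{Lower bound: gauge field.}
Let $\Phi=\chi^*F$, a $\tf$-valued two-form on $\Omega$, and set
\[
Z_{ab}=\Phi_{ab}'-\pa_a\Phi_{zb}+\pa_b\Phi_{za}\ .
\]
We have $\Phi_{zb}=\chi^*(\bar A_b'+\alpha_b')$, and $|\chi^*\bar A'|\le Cw^2|\psi|$ because $\bar A'\in\mf_n$. By (\ref{5.6}), (\ref{5.8}) and (\ref{5.9}),
\begin{equation}\label{5.12}
L_1=2(\Phi_{zb},\pa_a\beta_{ab})-(\Phi_{ab},\beta_{ab}')+O(\ve^2)=(\beta_{ab},Z_{ab})+O(\ve^2)\ .
\end{equation}
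The integration by parts leaves no boundary terms. Indeed, $\Phi_{ab}=0$ at $z=0$ by the Dirichlet condition, and $\beta=0$ at $z=R$. A cutoff at large radius $r$ produces an error $O(r^{(1-d)/2})\|\Phi\|$, which tends to zero.

Equivariance of $\chi$ and the Bianchi identity give
\[
Z_{ab}=\diff\chi_\phi(\psi')^*F_{ab}-\diff\chi_\phi(D_a\phi)^*F_{zb}+\diff\chi_\phi(D_b\phi)^*F_{za}\ .
\]
Let $\bar\Phi$ and $\bar Z$ be the same quantities for the layer solution. Since $\diff\chi$ is bounded and Lipschitz,
\[
|Z-\bar Z|\le C\Bigl(|\psi'|\,|F_{ab}|+|Q|\,|\alpha'|+w^2\bigl(|Q|+|\alpha'|+|\psi|\bigr)\Bigr)\ .
\]
The first two terms have integral at most $C\Xc$. By (\ref{5.9}) and (\ref{5.11}) we get $\|Z-\bar Z\|_{L^1(\Omega)}\le C\delta$. Replacing $Z$ by $\bar Z$ in (\ref{5.12}) thus costs $O(\ve\delta)$.

For the layer solution, $\bar\Phi_{za}=0$ and $\bar\Phi_{ab}=f_{ab}+O(w^2)$. Therefore
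\[
(\beta_{ab},\bar Z_{ab})=-(\beta'_{ab},\bar\Phi_{ab})=\int\langle\beta_{ab}(x,0),f_{ab}\rangle+O(\ve^2)\ ,
\]
and we conclude that
\begin{equation}\label{5.13}
L_1=\ve V_f+O(\ve\delta)\ .
\end{equation}

\head{Lower bound: Higgs field.}
For $\nu=0$ both $L_2$ and $s$ vanish, so let $\nu=1$. Invariance of $\Lambda$ gives
\[
\Gamma^*\psi'=\pa_z\Lambda(\phi)\ ,\qquad \Gamma^*Q_a=\pa_a\Lambda(\phi)-\Gamma^*P_a\ .
\]
Since $|\Gamma^*P|\le Cw^2|\psi|$, the last term contributes $O(\ve^2)$ to $L_2$.

In the remaining terms we integrate by parts, using $\sigma''+\ve^2\pa_a\pa_a\sigma=0$ and $\sigma'(x,0)=-\ve^2J$. The function $\Lambda(\phi)$ vanishes at $z=R$ and tends to zero at infinity, where the gradient of $\sigma$ is $O(r^{-d})$. Only the boundary $z=0$ contributes. There $|\Lambda(n+s)-s|\le C|s|^2$ for all $s$, so (\ref{5.9}) yields
\begin{equation}\label{5.14}
L_2=\int\langle J,\Lambda(n+s)\rangle+O(\ve^2)=\int\langle J,s\rangle+O(\ve^2)\ .
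\end{equation}

Finally, (\ref{3.13}), (\ref{5.9}) and (\ref{5.11}) show that $(S,\psi)=\int\langle J,s\rangle+O(\ve\delta)$ and $(P_a,[\alpha_a,\psi])=O(\ve\delta)$. We insert (\ref{5.10}), (\ref{5.13}) and (\ref{5.14}) into (\ref{3.11}). The terms linear in $s$ cancel, and
\[
E-E_2\ \ge\ \ve(V_f-\nu V_J)+\Yc-C\ve\bigl(\sqrt\Yc+\ve\bigr)\ \ge\ \ve(V_f-\nu V_J)-C\ve^2\ .
\]
This proves (\ref{5.5}).

\section{Infrared limit on the half-line}

\noindent{\bf Effective action.}
Setting $R=\infty$ and $\nu=1$ in (\ref{5.5}), we obtain the low-energy action of the theory of~\cite{LP} for a maximal torus $H$:
\begin{equation}\label{6.1}
\Wc=\int\langle\theta_a,M\theta_a\rangle
+\ve\int\Bigl(\tfrac12\langle f_{ab},|\nabla|^{-1}f_{ab}\rangle-\langle J,|\nabla|^{-1}J\rangle\Bigr)+O(\ve^2)\ ,
\end{equation}
with $f$ and $J$ given by (\ref{3.6}) and (\ref{3.7}). The two nonlocal terms describe the exchange of the massless bulk photons and scalars. Under $n(x)\mapsto n(x/\ell)$ they scale like $\ell^{d-3}$, so they dominate any four-derivative term at long distances. The same effect shows up in (\ref{4.5}), where the Skyrme--Faddeev coefficient diverges with $R$.

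A correction of order $\ve$ is present for non-abelian $H$ as well. Take $n=\Ad_{\exp(hX)}\tau$ with $0\ne X\in\mf_\tau$ and a nonzero real function $h\in C_c^\infty(\R^d)$. Then $\bar F_{ab}=0$ by (\ref{3.4}), and
\[
\kappa:=\frac{\langle J,n\rangle}{|\tau|^2}=-\frac{\langle\theta_a,M\theta_a\rangle}{2|\tau|^2}
\]
is not identically zero. Choose $\alpha=0$ and $\psi=\ve\,(|\nabla|^{-1}e^{-\ve|\nabla|z}\kappa)\,n$ in (\ref{3.11}). The computation of the upper bound in Section~5 gives
\begin{equation}\label{6.2}
\Wc\le E_2-\ve\,|\tau|^2\int\kappa\,|\nabla|^{-1}\kappa+C\ve^2\ .
\end{equation}
Hence for no choice of $G/H$ does the half-line theory with $\nu=1$ have an expansion $\Wc=E_2+O(\ve^2)$ for all maps $n$.

\head{Supersymmetry.}
The relative coefficient in (\ref{6.1}) admits a check. For a map which depends holomorphically or antiholomorphically on $x^1+ix^2$, one has $\theta_2=\pm I\theta_1$ and hence $f_{12}=\pm J$. The two nonlocal integrands then cancel, as the BPS property of sigma-model lumps requires.

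For $S^2$ with stereographic coordinate $\xi$, the corresponding local combination in (\ref{4.5}) becomes, at large $R$,
\[
\tfrac12|\pa_aN\times\pa_bN|^2-\tfrac14|\pa N|^4=-\frac{4\,|\pa_a\xi\,\pa_a\xi|^2}{(1+|\xi|^2)^4}\ .
\]
This is the bosonic quartic structure of the supersymmetric model~\cite{BNS,Fr}, which also appears on a non-abelian vortex~\cite{Eto}. Thus the free boundary condition selects the supersymmetric quartic term, while confining the Higgs field to the orbit selects Faddeev's.

\head{Hopfions.}
For $d=3$ the nonlocal terms are scale invariant, so they cannot prevent the collapse of a soliton. Derrick's argument~\cite{De} gives an exact version of this statement, valid for every $G/H$ and every $\ve$.

Rescale $z$ and $\phi$ so that $\ve=1$, and let $y^i=(x^a,z)$. A smooth static solution of finite energy on $\R^3\times\R_+$ with $A_0=0$ has the conserved stress tensor
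\[
\Theta_{ij}=2\langle F_{ik},F_{jk}\rangle+2\langle D_i\phi,D_j\phi\rangle-\delta_{ij}\bigl(\tfrac12|F_{kl}|^2+|D_k\phi|^2\bigr)\ ,
\]
whose trace is $-2|D_k\phi|^2$. At $z=0$ we have $F_{ab}=0$. There $D_z\phi$ vanishes for $\nu=1$, while for $\nu=0$ it is normal to $\Oc$ and $D_a\phi$ is tangent. In both cases $\Theta_{za}=0$ on the boundary.

We integrate $\pa_i\Theta_{ij}=0$ against $y^j$ times a cutoff at radius $r$. There is no boundary term, and the cutoff error is bounded by a constant times the energy outside radius $r$. Letting $r\to\infty$ gives $D_k\phi=0$. Hence $\phi(x,0)$ is constant, and there is no static Hopfion of this kind.

On the slab we make no claim about solitons. Balancing the two terms of (\ref{4.5}) would give a size of order $\ve\sqrt{R/m}$. This is below the length $\ve R$ at which the action turns nonlocal.

\medskip\noindent
In conclusion, the Skyrme--Faddeev model on any adjoint orbit does arise from five-dimensional gauge theory, with the couplings (\ref{3.3}) and (\ref{4.1}) and the error bound (\ref{4.2}), provided that the fifth dimension is finite. For a maximal torus, (\ref{5.5}) follows the theory all the way to the half-line, where the local model is replaced by (\ref{6.1}).

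\begin{thebibliography}{99}

\bibitem{Sk} T.H.R.~Skyrme, ``A unified field theory of mesons and baryons,'' Nucl.\ Phys.\ {\bf 31} (1962) 556.

\bibitem{Fa} L.D.~Faddeev, ``Quantization of solitons,'' IAS preprint Print-75-QS70, Princeton, 1975.

\bibitem{FN} L.D.~Faddeev and A.J.~Niemi, ``Knots and particles,'' Nature {\bf 387} (1997) 58 [hep-th/9610193].

\bibitem{SS} T.~Sakai and S.~Sugimoto, ``Low energy hadron physics in holographic QCD,'' Prog.\ Theor.\ Phys.\ {\bf 113} (2005) 843 [hep-th/0412141].

\bibitem{ILP} T.A.~Ivanova, O.~Lechtenfeld and A.D.~Popov, ``Skyrme model from 6d ${\cal N}=(2,0)$ theory,'' Phys.\ Lett.\ B {\bf 783} (2018) 222 [arXiv:1805.07241].

\bibitem{GSY} A.~Gorsky, M.~Shifman and A.~Yung, ``Revisiting the Faddeev--Skyrme model and Hopf solitons,'' Phys.\ Rev.\ D {\bf 88} (2013) 045026 [arXiv:1306.2364].

\bibitem{LP2} O.~Lechtenfeld and A.D.~Popov, ``Skyrme and Faddeev models in the low-energy limit of 4d Yang--Mills--Higgs theories,'' Nucl.\ Phys.\ B {\bf 945} (2019) 114675 [arXiv:1808.08972].

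\bibitem{Ri} T.~Rivi\`ere, ``Gauge symmetry breaking in the asymptotic analysis of self dual Yang--Mills--Higgs SU(2) monopoles,'' arXiv:2604.06026.

\bibitem{LP} O.~Lechtenfeld and A.D.~Popov, ``Skyrme--Faddeev model from 5d super-Yang--Mills,'' Phys.\ Lett.\ B {\bf 786} (2018) 39 [arXiv:1807.11803].

\bibitem{Ma} N.S.~Manton, ``A remark on the scattering of BPS monopoles,'' Phys.\ Lett.\ B {\bf 110} (1982) 54.

\bibitem{PW} G.~Panico and A.~Wulzer, ``Effective action and holography in 5D gauge theories,'' JHEP {\bf 05} (2007) 060 [hep-th/0703287].

\bibitem{Eto} M.~Eto, T.~Fujimori, M.~Nitta, K.~Ohashi and N.~Sakai, ``Higher derivative corrections to non-Abelian vortex effective theory,'' Prog.\ Theor.\ Phys.\ {\bf 128} (2012) 67 [arXiv:1204.0773].

\bibitem{Bi} R.~Bielawski, ``Lie groups, Nahm's equations and hyperk\"ahler manifolds,'' in: {\it Algebraic Groups}, Universit\"atsverlag G\"ottingen, 2007 [math/0509515].

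\bibitem{Bo} E.B.~Bogomolny, ``Stability of classical solutions,'' Sov.\ J.\ Nucl.\ Phys.\ {\bf 24} (1976) 449.

\bibitem{tH} G.~'t~Hooft, ``Magnetic monopoles in unified gauge theories,'' Nucl.\ Phys.\ B {\bf 79} (1974) 276.

\bibitem{GW} D.~Gaiotto and E.~Witten, ``Supersymmetric boundary conditions in ${\cal N}=4$ super Yang--Mills theory,'' J.\ Statist.\ Phys.\ {\bf 135} (2009) 789 [arXiv:0804.2902].

\bibitem{BNS} E.A.~Bergshoeff, R.I.~Nepomechie and H.J.~Schnitzer, ``Supersymmetric Skyrmions in four dimensions,'' Nucl.\ Phys.\ B {\bf 249} (1985) 93.

\bibitem{Fr} L.~Freyhult, ``The supersymmetric extension of the Faddeev model,'' Nucl.\ Phys.\ B {\bf 681} (2004) 65 [hep-th/0310261].

\bibitem{De} G.H.~Derrick, ``Comments on nonlinear wave equations as models for elementary particles,'' J.\ Math.\ Phys.\ {\bf 5} (1964) 1252.

\end{thebibliography}
\end{document}
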